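\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\e{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ex}{Ex}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{pl}[prop]{Problem}

\begin{document}
\title[The Calabi flow with $L^\infty$ initial metrics]{Local solution and nonexistence for the Calabi flow with $L^\infty$ initial metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a compact K\"ahler manifold with $\dim_\C M=n$. The K\"ahler metrics in the class $[\omega]$ are the positive forms
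\[
\omega_\varphi=\omega+\sqrt{-1}\p\bar\p\varphi .
\]
If $g_{i\bar j}$ are the components of $\omega_\varphi$ in holomorphic coordinates, its scalar curvature is
\[
R_\varphi=-g^{i\bar j}\p_i\p_{\bar j}\log\det(g_{k\bar l}),
\]
and the average $\underline R$ of $R_\varphi$ is determined by the class. To find canonical metrics, Calabi \cite{Calabi} proposed the fourth order parabolic equation
\begin{equation}\label{CF}
\frac{\p\varphi}{\p t}=R_\varphi-\underline R,\qquad \varphi(0)=\varphi_0 .
\end{equation}
On Riemann surfaces smooth solutions exist for all time \cite{Chr}. In general a solution continues while its Ricci curvature \cite{CH}, or just its scalar curvature \cite{CCheng}, is bounded. On K\"ahler surfaces it continues while the metrics stay uniformly equivalent \cite{He}, or the Sobolev constants stay bounded \cite{LWZ}. X.~Chen conjectured long time existence in every dimension. This was recently disproved in a preprint of OpenAI \cite{OAI}, by a singularity on $\CP^{10}$ modelled on a shrinking self-similar solution.

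The flow contracts the distance on the space of K\"ahler potentials \cite{CC}, and it has a global weak version for very rough data \cite{Streets,BDL}. One may therefore hope that rough metrics are smoothed at once. The following question is Problem 1.2 of \cite{He}. A positive answer is conjectured in \cite[Conjecture 1.2]{HZ}.

\begin{pl}[X. Chen]\label{P}
Is every $L^\infty$ K\"ahler metric the initial value of a Calabi flow which is smooth on some time interval $(0,T)$?
\end{pl}

Chen and He \cite{CH} solved \eqref{CF} for $C^{1,\alpha}$ metrics, and He \cite{He} for metrics which are $C^\alpha$ close to a smooth one. The best result known to us is due to He and Zeng \cite{HZ}. It allows $(1-\delta)\omega<\omega_{\varphi_0}<(1+\delta)\omega$ with $\delta=\delta(n)$ small, and hence all continuous metrics.

In this paper we first remove the closeness to a smooth metric. The flow starts with any $L^\infty$ K\"ahler metric whose trace has nearly equal averages on small neighboring balls (see Theorem \ref{T-A}). This covers metrics with discontinuities of any size, and all $L^\infty$ K\"ahler metrics in $W^{1,2n}$.

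Our main result is that the answer to Problem \ref{P} is no, in every dimension $n\ge10$ (see Theorem \ref{T-B}). On $\CP^{10}$ the initial metric is smooth except at one point and lies in $W^{1,q}$ for all $q<2n$, so the exponent $2n$ above is sharp there. We do not settle the problem for $n\le9$.

A singularity at a positive time, as in \cite{OAI}, does not obstruct short time existence. We need a single initial metric whose flow is singular at a sequence of times tending to zero, so we have to follow the flow through infinitely many singularities. To do this we construct expanding solutions out of all radial cones, prove a stability theorem in $L^2$, and adjust infinitely many copies of the shrinking solution simultaneously. From \cite{OAI} we use the existence of the shrinking profile (Theorem \ref{T-O}). Its proof there is computer assisted, and we quote it without reproving it. Theorem \ref{T-A} does not depend on it.

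\section{Local solution for $L^\infty$ metrics of small oscillation}
We begin with the definitions. We call $\omega_{\varphi_0}$ an \emph{$L^\infty$ K\"ahler metric} if $\varphi_0$ is continuous and, for some $\Lambda\ge1$,
\begin{equation}\label{Linf}
\Lambda^{-1}\omega\le\omega_{\varphi_0}\le\Lambda\omega
\end{equation}
as currents. Then $\varphi_0\in C^{1,\alpha}$ for all $\alpha<1$. We say that the flow \emph{starts with $\varphi_0$} if \eqref{CF} has a smooth solution on some $M\times(0,T)$ with $\varphi(t)\to\varphi_0$ uniformly as $t\to0$.

Such a solution is unique. Indeed, the Mabuchi distance between two smooth solutions is nonincreasing (see \cite{CC}, and \cite[Section 6]{BDL} for a proof which does not assume long time existence), and it is bounded by a multiple of the $C^0$ distance.

Let $\triangle$ be the complex Laplacian of $\omega$, let $(h)_{a,r}$ be the average of a function $h$ over the geodesic ball $B_r(a)$, and set
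\[
\osc_r(\varphi_0)=\sup_{d(a,b)\le r}\big|(\triangle\varphi_0)_{a,r}-(\triangle\varphi_0)_{b,r}\big| .
\]

\begin{theo}\label{T-A}
For every $n$ and $\Lambda$ there is $\delta=\delta(n,\Lambda)>0$ with the following property. If $\varphi_0$ satisfies \eqref{Linf} and $\limsup_{r\to0}\osc_r(\varphi_0)\le\delta$, then the Calabi flow starts with $\varphi_0$. For small $t>0$ the solution satisfies
\begin{equation}\label{control}
(4\Lambda)^{-1}\omega\le\omega_\varphi\le4\Lambda\omega,\qquad
t^{1/4}|\nabla\omega_\varphi|+t^{1/2}|\nabla^2\omega_\varphi|\le\e ,
\end{equation}
where $\e=\e(n,\Lambda)<1$, and the derivatives and norms are those of $\omega$.
\end{theo}

Taking $\Lambda=2$ recovers the existence theorem of \cite{HZ}, with some dimensional constant. Since $\osc_r$ is bounded by a multiple of the mean oscillation on balls of radius $2r$, the Poincar\'e inequality gives the following.

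\begin{cor}\label{C}
The Calabi flow starts with every $L^\infty$ K\"ahler metric whose trace has vanishing mean oscillation. In particular it starts with every $L^\infty$ K\"ahler metric in $W^{1,2n}$.
\end{cor}

For example, the potential may equal $|z|^2\lambda(\log\log|z|^{-1})$ near a point, where $\lambda$ is any smooth positive periodic function. If $\max\lambda/\min\lambda$ is large, this metric is not $L^\infty$ close to any smooth one.

\begin{proof}[Proof of Theorem \ref{T-A}]
Mollify $\varphi_0$ at scale $1/j$ in finitely many charts, and patch the results with a partition of unity $\eta_\alpha$ to get $\varphi_j$. Since $\varphi_0\in C^1$, we have $\varphi_j\to\varphi_0$ uniformly, and $\omega_{\varphi_j}$ differs by a uniform $o(1)$ from $\sum\eta_\alpha(\omega_{\varphi_0}*\chi_{1/j})$. Hence $(2\Lambda)^{-1}\omega\le\omega_{\varphi_j}\le2\Lambda\omega$ for large $j$. A coordinate translation of size $1/j$ distorts distances and volumes by factors $1+O(1/j)$. So
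\begin{equation}\label{oscj}
\osc_r(\varphi_j)\le\osc_r(\varphi_0)+Cr+o(1)\qquad(j\to\infty),
\end{equation}
uniformly for small $r$.

Let $\e<1$ be fixed below. Let $\tau_j\in(0,1]$ be the largest time up to which the flow from $\varphi_j$ exists and satisfies \eqref{control}. A flow with bounded Ricci curvature extends \cite{CH}. So if $\tau_j<1$, equality holds in one of the inequalities \eqref{control} at some point at time $\tau_j$.

Condition \eqref{control} gives estimates of all orders. A local potential $v$ of $\omega_\varphi$ satisfies
\begin{equation}\label{local}
v_t=-g^{i\bar j}g^{k\bar l}v_{i\bar jk\bar l}+g^{i\bar j}g^{k\bar q}g^{p\bar l}\,\p_ig_{p\bar q}\,v_{\bar jk\bar l}-\underline R .
\end{equation}
After rescaling a cylinder of radius comparable to $t^{1/4}$ to unit size, $v_t$ is bounded and $v$ may be chosen bounded in $C^{3,\alpha}$ in space. By interpolation the coefficients of \eqref{local} are H\"older continuous in space and time. The interior Schauder estimates \cite{Eid} and bootstrapping now apply. Moreover $|\varphi(t)-\varphi_j|\le C\sqrt t$. It therefore suffices to show that $\liminf\tau_j>0$ when $\delta$ is small, and to pass to a limit.

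Suppose this fails for a sequence of manifolds and initial data, with $n,\Lambda$ fixed and $\delta\to0$. On each manifold choose $j$ very large with $\tau_j$ very small. Rescale so that $\tau_j=1$, centered at a point of equality in \eqref{control}. We can make these choices so that the backgrounds converge to the Euclidean metric on $\C^n$ and, by \eqref{oscj}, the rescaled quantities $\osc_r(\varphi_j)$ tend to zero for each fixed $r$.

A subsequence of the initial metrics converges weakly to a closed $(1,1)$ form $h$ with $(2\Lambda)^{-1}\le h\le2\Lambda$. The average of $\tr h$ over a ball does not depend on the center, so $\tr h$ is constant. As $h$ is closed, $\triangle h_{i\bar j}=\p_i\p_{\bar j}\tr h=0$. Thus $h$ is constant by Liouville's theorem.

The rescaled functions $\varphi(t)-\varphi_j$ subconverge to a function $\psi$. The metrics converge smoothly on $\C^n\times(0,1]$ to $g=h+\p\bar\p\psi$, which satisfies \eqref{control}. Since $|\psi_t|\le C\e t^{-1/2}$,
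\[
N:=\sup t^{-1/2}|\psi|\le C\e ,
\]
where from now on $C=C(n,\Lambda)$. The function $\psi$ solves \eqref{local} with $\underline R=0$. Regarding this as a linear equation, the Schauder estimates give $|D^k\psi|\le CNt^{(2-k)/4}$ for $k\le4$. Hence
\[
|\psi_t+\triangle_h^2\psi|\le C\big(|D^2\psi||D^4\psi|+|D^3\psi|^2\big)\le CN^2t^{-1/2}.
\]
The biharmonic heat kernel has constant $L^1$ norm, so Duhamel's formula gives $N\le CN^2$. For $\e$ small this forces $N=0$. Then $g=h$, and all inequalities in \eqref{control} are strict at $t=1$. This is a contradiction.
\end{proof}

\section{Nonexistence for general $L^\infty$ metrics}
In this section we show that the oscillation hypothesis cannot be dropped.

\begin{theo}\label{T-B}
There is a $U(10)$ invariant $L^\infty$ K\"ahler metric $\omega_{\varphi_0}$ in the Fubini--Study class of $\CP^{10}$ with which the Calabi flow does not start. Its potential is $C^{1,1}$ and is smooth away from one point $o$, and $|\nabla\omega_{\varphi_0}|\le C/d(\cdot,o)$. For $n>10$, the flow does not start with the product of $\omega_{\varphi_0}$ and the Fubini--Study metric of $\CP^{n-10}$.
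\end{theo}

The last assertion follows from the first. By uniqueness, a solution on the product is invariant under the isometries of the second factor, so it is a solution on $\CP^{10}$. From now on $n=10$.

\subsection*{The radial equation}
We use the standard momentum coordinate \cite{Abreu,HS}; see also \cite[Section 2]{OAI}. On $\C^n\subset\CP^n$ an invariant metric is $\sqrt{-1}\p\bar\p\Psi(s)$ with $s=\log|z|^2$. Put $x=\Psi'(s)\in(0,1)$ and $u(x)=xs-\Psi(s)$, so that $u'=s$ and $u''=1/\Psi''$. The eigenvalues of the metric are $x/|z|^2$ and $\Psi''/|z|^2$, and
\[
R=\frac{n(n-1)}x-x^{1-n}\Big(\frac{x^{n-1}}{u''}\Big)''.
\]
Choose the background $\omega$ so that $\Theta=1/u_\omega''$ equals $x$ on $[0,1/2]$ and $1-x$ near $1$. Smooth invariant K\"ahler potentials $\varphi$ correspond to $u=u_\omega+f$ with $f\in C^\infty[0,1]$ and $1+\Theta f''>0$. This correspondence preserves the $C^0$ distance, and $f_t=-\varphi_t$. Set
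\[
d\mu=x^{n-1}dx,\quad \D f=\Theta f'',\quad \D^*k=x^{1-n}(x^{n-1}\Theta k)'',\quad A(p)=\frac p{1+p}.
\]
All $L^2$ norms are taken with $\mu$, and we write $p=\D f$. After subtracting $\underline Rt$ from $f$, equation \eqref{CF} becomes
\begin{equation}\label{rad}
f_t+\D^*A(\D f)=-R_\omega .
\end{equation}
On $[0,1/2]$ this is the \emph{flat equation}, in which $\Theta=x$ and $R_\omega=0$. The flat equation makes sense on $[0,\infty)$. It is invariant under adding affine functions of $x$, and under $f\mapsto\rho^{-1}f(\rho x,\rho^2t)$.

\subsection*{Self-similar solutions}
For $b>-1$ and $\pm t>0$ consider
\begin{equation}\label{ss}
m(x,t)=|t|^{1/2}F\big(x/|t|^{1/2}\big)+\tfrac b2\,x\log|t| .
\end{equation}
With $w=-A(yF'')$ and $q=F-yF'+by$, the flat equation for $m$ reads
\begin{equation}\label{ode}
(y^nw)''=\pm\tfrac12y^{n-1}q,\qquad q'=b+1-\frac1{1+w}.
\end{equation}
Conversely, take a smooth solution of \eqref{ode} on $[0,\infty)$ with $w(0)=0$ and $w>-1$. It gives a smooth $F$ by $yF''=-w/(1+w)$ and $F(0)=q(0)$, with $F'(0)$ arbitrary.

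The following is the shrinking profile theorem of \cite[Section 3]{OAI}.

\begin{theo}[\cite{OAI}]\label{T-O}
There are $c>0$ and $G\in C^\infty[0,\infty)$, bounded above and below by positive constants, such that $G(0)=1$, $G'(0)<0$,
\[
(y\p_y-1)(y\p_y+9)(y\p_y+10)(G-1)=\frac{y^2}2\Big(\frac1G-\frac1c\Big),
\]
and $\p_y^l(G-c)=O(y^{-2-l})$ as $y\to\infty$ for every $l\ge0$.
\end{theo}

Eliminating $q$ shows that this is \eqref{ode} with the minus sign, $w=G-1$ and $b=b_*:=1/c-1$. We also need solutions with the plus sign.

\begin{lem}\label{L-exp}
Let $B\subset(-1,\infty)$ be compact. There are $-1<w_-<0<w_+$ such that, for every $b\in B$, system \eqref{ode} with the plus sign has a smooth solution on $[0,\infty)$ with $w(0)=0$ and $w_-<w<w_+$.
\end{lem}

\begin{proof}
Let $P(w)=(b+1)w-\log(1+w)$, so that $q'=P'(w)$. Choose $w_\pm$ with $P(w_\pm)\ge0$ for all $b\in B$. For each $\sigma\in\mathbb R$ the system
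\[
w(y)=\frac y2\int_0^1(1-\tau)\tau^{n-1}q(\tau y)\,d\tau,\qquad q(y)=\sigma+\int_0^yP'(w)
\]
has a unique local solution, analytic at $0$ and continuous in $\sigma$. It continues as long as $w\in[w_-,w_+]$.

Put $Z=y^nw$. Since $P$ is convex and $P(0)=0$,
\[
(Z'q-y^nP(w))'=\tfrac12y^{n-1}q^2+ny^{n-1}\big(wP'(w)-P(w)\big)\ge\tfrac12y^{n-1}q^2 .
\]
Integrate, and apply the Cauchy--Schwarz inequality to $2Z'=\int_0^y\tau^{n-1}q\,d\tau$. We get
\begin{equation}\label{poh}
y^nP(w)\le Z'q-2ny^{-n}(Z')^2 .
\end{equation}
Suppose that $w$ first leaves $(w_-,w_+)$ at a point where $w'=0$. There $ww''\le0$, $Z'=ny^{n-1}w$ and $q=2yw''+2n(n-1)w/y$. Then \eqref{poh} gives $y^2P(w)\le-2n^2w^2<0$, contrary to the choice of $w_\pm$.

So every first exit is transversal. The set of $\sigma$ for which $w$ first exits through $w_+$ is therefore open, and so is the set for $w_-$. Before the exit $q'$ is bounded, so the first set contains all large positive $\sigma$ and the second all large negative $\sigma$. Since $\mathbb R$ is connected, some $\sigma$ lies in neither set.
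\end{proof}

For each of these solutions $|m''|\le C/x$, and $\frac d{dt}\int m\psi\,d\mu$ is bounded for every $\psi\in C_c^\infty(0,\infty)$. So $m(\cdot,t)$ converges locally uniformly on $[0,\infty)$ as $t\to0$, and on bounded time intervals
\begin{equation}\label{growth}
|m|\le C(1+x\log(2+x)).
\end{equation}
We have $m(\rho x,\rho^2t)=\rho m(x,t)+b\rho x\log\rho$, so the limit is $bx\log x$ plus a multiple of $x$. We choose $F'(0)$ to make this multiple zero.

Let $m_b$, for $t\ge0$, be the expanding solution with $m_b(x,0)=bx\log x$ so obtained. Let $m_*$ be the shrinking solution for $t<0$, continued by $m_{b_*}$ for $t\ge0$. We call $m_b$ and $m_*$ the \emph{models}. From now on $F=m_*(\cdot,-1)$ and $p_*=yF''=1/G-1$.

Next we cut $F$ off slowly. Let $\ell_*=F(0)+F'(0)y$, and write $F-\ell_*=y\Gamma(\sigma)$ with $\sigma=\log y$. Then $\Gamma'+\Gamma''=p_*$. As $\sigma\to-\infty$, $\Gamma$ and its derivatives decay exponentially. As $\sigma\to+\infty$, so do $\Gamma'-b_*$ and its derivatives. Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and with $|\tau\chi'(\tau)|$ so small that $b_*(\chi+\tau\chi')>-1$. Put
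\[
F_S=y\,\chi(\sigma/S)\,\Gamma(\sigma)\in C_c^\infty(0,\infty),\qquad p_S=yF_S''.
\]
Then $p_S=p_*$ for $|\sigma|\le S$, and $p_S=O(1/S)$ for $\sigma\le-S$. For $\sigma\ge S$ we have $p_S=b_*(\chi+\tau\chi')+O(1/S)$, where $\tau=\sigma/S$. The first two $\sigma$ derivatives of $p_S$ are $O(1/S)$ for $|\sigma|\ge S$. Hence these derivatives are bounded independently of $S$, and
\begin{equation}\label{slow}
\sup_{S\ge K,\ |\sigma|\ge K}|\p_\sigma p_S|\to0\qquad(K\to\infty).
\end{equation}

Fix a compact interval $B\subset(-1,\infty)$ containing a fixed neighborhood of the values of $p_S$ for all large $S$. It contains $0$, $b_*$ and the values of $p_*$. By Lemma \ref{L-exp}, there are $\delta_0>0$ and a compact interval $J\subset(-1,\infty)$ containing the $\delta_0$ neighborhood of $B$ and of all values of $\D m_b$, $b\in B$.

\subsection*{A truncated flow}
Let $\hat A$ be the $C^1$ function which equals $A$ on $J$ and is affine on each side of $J$. Then $\hat A'$ is Lipschitz, $\hat A'(0)=1$, and $\lambda\le\hat A'\le\lambda^{-1}$ for some $\lambda>0$. We solve \eqref{rad} with $\hat A$ in place of $A$. At the end we check that our solution never sees the truncation.

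Let $H=L^2[0,1]$ and $V=\{f\in H:\D f\in H\}$. Integrating $g''$ shows that, near $0$,
\begin{equation}\label{hardy}
|g|\le Cx^{1-n/2}\|g\|_V,\qquad |g'|\le Cx^{-n/2}\|g\|_V .
\end{equation}
Near $1$, $g$ is bounded and $g'=O((1-x)^{-1/2})$. These bounds make all boundary terms below vanish. By \eqref{hardy}, the inclusion $V\subset H$ is compact on every $[0,X]$ with $X<1$.

The \emph{truncated flow} is defined by
\begin{equation}\label{weak}
\int\big(f_t\psi+\hat A(\D f)\D\psi+R_\omega\psi\big)\,d\mu=0\qquad(\psi\in V).
\end{equation}
It is the gradient flow in $H$ of a convex lower semicontinuous functional. By \cite[Chapter III]{Brezis} it exists for every $f_0\in H$, and $f(t)$ is a $1$-Lipschitz function of $f_0$. If $f_0\in V$ and $R_0:=R_\omega+\D^*\hat A(\D f_0)$ belongs to $H$ in the sense of \eqref{weak}, then $\|f_t\|_H\le\|R_0\|_H$, and the right derivative at $t=0$ is $-R_0$. We only use $\|f_0\|_H\le1$ and $t\le1$, so $\|f(t)\|_H\le C$. We extend $f$ by zero to $x>1$.

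A \emph{flat solution} on a cylinder $[0,X)\times[t_1,t_2]$ is a function $f$, with $f$ and $xf''$ locally in $L^2$, which satisfies \eqref{weak} with $\Theta=x$, $R_\omega=0$ and $\psi$ vanishing near $X$. It is continuous in $t$ with values in $L^2_{loc}$. The models $m_*$ and $m_b$, $b\in B$, are flat solutions, and so is a truncated flow on $[0,1/2)$. A flat solution, or the difference of two, solves in the same sense
\begin{equation}\label{lin}
g_t+\D^*(a\D g)=0,\qquad \lambda\le a(x,t)\le\lambda^{-1}.
\end{equation}
Write $Q_\rho=[0,\rho)\times(-\rho^2,0]$. Let $\cH$ be the Hilbert space with norm
\[
\|g\|^2=\int_0^\infty g^2(1+x)^{-n-4}d\mu .
\]

\begin{lem}\label{L-en}
Solutions of \eqref{lin} have the following properties.

\textup{(a)} For $1/4\le\rho<\rho'\le1$,
\[
\sup_{-\rho^2<t\le0}\|g(t)\|_{L^2[0,\rho]}+\|\D g\|_{L^2(Q_\rho)}\le C(\rho'-\rho)^{-2}\|g\|_{L^2(Q_{\rho'})}.
\]

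\textup{(b)} If $g\in L^\infty([0,\tau],\cH)$ solves \eqref{lin} for $x<X$, where $2\le X\le\infty$, then
\[
\sup_t\|g(t)\|\le C_\tau\Big(\|g(0)\|+\sup_t\|g(t)1_{x\ge X/2}\|\Big).
\]

\textup{(c)} Let $g_i$ be solutions with coefficients $a_i$ on $[0,X_i)\times[t_1,t_2]$, where $X_i\to X$, and suppose they are bounded in $L^\infty_tL^2_{loc}$. Then a subsequence converges in $L^2_{loc}[0,X)$, weakly for every $t$ and strongly for every $t>t_1$. If $a_i\to a$ locally in measure, the limit solves \eqref{lin} with coefficient $a$.
\end{lem}

\begin{proof}
Let $\eta=\zeta^4\varpi$, where $\zeta$ is a cutoff function and $\varpi$ is $1$ or $(1+x)^{-(n+4)/2}$. Test with $\eta^2g$, using
\[
\D(\eta^2g)=\eta^2\D g+4x\eta\eta'g'+x(\eta^2)''g
\]
and
\[
\int x^2\eta'^2g'^2d\mu=-\int x\eta'^2g\,\D g\,d\mu+\frac12\int(x^{n+1}\eta'^2)''g^2dx .
\]
Young's inequality gives
\begin{equation}\label{energy}
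\frac d{dt}\int\eta^2g^2d\mu+\lambda\int\eta^2(\D g)^2d\mu\le C\int\zeta^4\varpi^2g^2d\mu .
\end{equation}
If $\zeta$ falls from $1$ to $0$ in $[\rho,\rho']$, then $C=O((\rho'-\rho)^{-4})$, and a cutoff in time gives (a). If $\zeta$ falls from $1$ to $0$ in $[X/2,X]$, then $C$ is independent of $X$, and Gronwall's inequality gives (b). For $X=\infty$ we first let $\zeta\to1$ in the integrated inequality.

In (c), inequality \eqref{energy} bounds $\D g_i$ locally in $L^2$, up to $t=t_1$. The equation then bounds $\p_tg_i$ locally in $L^2_tV^*$. So a subsequence converges weakly for every $t$ and, by the Aubin--Lions lemma, strongly for almost every $t$. The limit $g$ is continuous in $t$, and the last assertion of (c) follows from the weak convergence of $\D g_i$. By \eqref{energy}, $\|\eta g_i(t)\|_{L^2}^2\le\|\eta g_i(t')\|_{L^2}^2+C(t-t')$ for $t'<t$. Let $i\to\infty$, and then let $t'\uparrow t$ through times of strong convergence. This gives $\limsup\|\eta g_i(t)\|_{L^2}\le\|\eta g(t)\|_{L^2}$, so the convergence is strong at $t$.
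\end{proof}

We will apply (c) to $g_i=(f_i-\bar f)/\e_i$, where $f_i,\bar f$ are flat solutions and $\e_i\to0$. In this case $|a_i-\hat A'(\D\bar f)|\le C\e_i|\D g_i|$, so the limit solves the linearized equation at $\bar f$.

Now we estimate $p$ pointwise. Testing the equation with smoothings of $(x-\cdot)_+$ gives, for a flat solution with $f_t\in L^2$,
\begin{equation}\label{rep}
x^n\hat A(p(x,t))=-\int_0^x(x-y)f_t(y,t)\,d\mu(y).
\end{equation}
Suppose $\|f_t\|_{L^2[0,X]}\le N$ on a time interval of length at most $1$, and let $I\subset(0,X)$ be a compact interval. Then
\begin{equation}\label{holder}
\|p(t)\|_{C^{0,1}(I)}\le CN,\qquad \|p(t)-p(t')\|_{C^0(I)}\le CN|t-t'|^{2/7}.
\end{equation}
The first bound follows from \eqref{rep}. The second follows by interpolating between the $C^{2,1}$ and $L^2$ norms of $f(t)-f(t')$.

Near $x=0$ we use the excess decay method of partial regularity theory \cite{Gia}. Define the scale invariant quantity
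\[
\Ex(\rho,t)=\inf_{\ell\text{ affine in }x}\rho^{-(n+4)/2}\|f-\ell\|_{L^2([0,\rho)\times(t-\rho^2,t))}.
\]

\begin{lem}\label{L-reg}
Let $f$ be a flat solution on a cylinder $Q$.

\textup{(a)} On compact subsets of $Q$ away from $x=0$ and from the initial time, a H\"older norm of $p$ is bounded by $C\|f\|_{L^2(Q)}$.

\textup{(b)} There is $\e_0>0$ such that, if $\Ex(\rho,t)\le\e_0$, then $|p(x,t)|\le C\Ex(\rho,t)$ for $0<x\le\rho/2$.
\end{lem}

\begin{proof}
(a) By \eqref{holder} it suffices to bound $f_t$ in $L^\infty_tL^2$ on smaller cylinders. We do this for $Q_{1/2}\subset Q_1$; other pairs of cylinders are treated in the same way. For small $h>0$ let $g=f(t)-f(t-h)$ and $N(\rho)=\|g\|_{L^2(Q_\rho)}$. Then $g$ solves \eqref{lin}, and $g=-\D^*\int_{t-h}^t\hat A(p)$. Test the latter identity with $\eta^2g$, and apply Lemma \ref{L-en}(a) to $f$ and to $g$. For $5/8\le\rho<\rho'\le3/4$ we obtain
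\[
N(\rho)^2\le Ch(\rho'-\rho)^{-2}\|f\|_{L^2(Q_1)}N(\rho').
\]
So $N(\rho)\le\frac12N(\rho')+Ch(\rho'-\rho)^{-2}\|f\|_{L^2(Q_1)}$. The usual iteration gives $N(5/8)\le Ch\|f\|_{L^2(Q_1)}$. Apply Lemma \ref{L-en}(a) to $g/h$ and let $h\to0$.

(b) We claim that there are $\vartheta,\e_0>0$ such that $\Ex(\rho,t)\le\e_0$ implies $\Ex(\vartheta\rho,t)\le\Ex(\rho,t)$. Iterating this and applying (a) to $f-\ell$ at each scale proves (b).

To prove the claim take $\rho=1$, $t=0$. Suppose that it fails for solutions $f_i$ with excess $\e_i\to0$, attained at $\ell_i$. By Lemma \ref{L-en}, a subsequence of $(f_i-\ell_i)/\e_i$ converges in $L^2(Q_{1/2})$ to a solution of $g_t+\D^*\D g=0$ of norm at most $1$. Now $\D^*\D=(x\p_x^2+n\p_x)^2$ is the square of the complex Laplacian of $\C^n$ acting on functions of $x=|z|^2$. So $g(|z|^2,t)$ solves the biharmonic heat equation in distributions, and is smooth with interior estimates. Taylor's formula gives $|g-\ell|\le C\vartheta^2$ on $Q_\vartheta$ for some affine $\ell$. The excess of $g$ at scale $\vartheta$ is thus at most $C\vartheta$. This is a contradiction if $\vartheta$ was chosen with $C\vartheta\le1/2$.
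\end{proof}

\subsection*{Comparison with the models}
A \emph{blow-up at scale $\rho\le1/8$} of a truncated flow $f$ is a function
\[
\hat f(y,t)=\rho^{-1}(f-\ell)(\rho y,t_0+\rho^2t),
\]
where $\ell$ is affine with coefficients at most $C_*|\log\rho|$. Here we fix $C_*=1+|b_*|+|F(0)|+|F'(0)|$. A blow-up is a flat solution for $y<1/(2\rho)$. Let $m$ be a model. By \eqref{growth} and the bound on $\|f\|_H$, the parts of $\hat f$ and $m$ in $y\ge1/(4\rho)$ have $\cH$ norm at most $C\rho|\log\rho|$. So Lemma \ref{L-en}(b) gives
\begin{equation}\label{comp}
\sup_{[t_1,t_2]}\|\hat f-m\|\le C\big(\|(\hat f-m)(t_1)\|+\rho|\log\rho|\big),
\end{equation}
where $C$ depends on $m,t_1,t_2$.

\begin{prop}\label{P-st}
Let $m$ be a model on $[t_1,t_2]$, and let $\cK\subset[0,\infty)\times(t_1,t_2)$ be a compact set not containing $(0,0)$. For each $\delta>0$ there is $\e>0$ such that every blow-up at scale $\rho\le\e$ with $\|(\hat f-m)(t_1)\|\le\e$ satisfies
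\[
|\D\hat f-\D m|\le\delta\quad\text{on }\cK\cap\{y>0\}.
\]
\end{prop}

\begin{proof}
Take a sequence $\hat f_i$ for which $\e\to0$. By \eqref{comp}, $\hat f_i\to m$ locally in $L^2$. By Lemma \ref{L-reg}(a), $\D\hat f_i\to\D m$ uniformly on $\cK\cap\{y\ge\sigma/2\}$ for each $\sigma>0$. The model is smooth near $\cK\cap\{y=0\}$. So if $\sigma$ is small and $(y,t)\in\cK$ with $y\le\sigma/2$, then $|\D m(y,t)|\le C\sigma$ and the excess $\Ex(\sigma,t)$ of $m$ is at most $C\sigma$. For large $i$ the excess of $\hat f_i$ is at most $2C\sigma$, uniformly in such $t$. Lemma \ref{L-reg}(b) gives $|\D\hat f_i(y,t)|\le C'\sigma$. As $\sigma$ is arbitrary, the result follows.
\end{proof}

To stay near $m_*$ until the singular time, we must correct finitely many unstable modes. This idea is used for one singularity in \cite{OAI}, and for the Ricci flow in \cite{Sto}. Here we need it in $\cH$, where the earlier singularities are a small perturbation.

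Consider \eqref{lin} on $[0,\infty)\times[-1,0]$ with $a=\hat A'(\D m_*)$. It is solvable for initial data in $L^2[0,\infty)$ by the Galerkin method. By Lemma \ref{L-en}(b) and density, it has a unique solution $g\in L^\infty_t\cH$ for every $g(-1)\in\cH$. For $0<\theta<1$ define
\[
L_\theta\, g(-1)=\theta^{-1}g(\theta\,\cdot,-\theta^2).
\]
Since $a$ is scale invariant, $L_\theta L_{\theta'}=L_{\theta\theta'}$. A change of variables gives
\begin{equation}\label{tail}
\|\theta^{-1}(h1_{x\ge1})(\theta\,\cdot)\|\le2^{(n+4)/2}\theta\|h\|\qquad(h\in\cH).
\end{equation}
Split $g(-\theta^2)$ at $x=1$. By Lemma \ref{L-en}(c) and \eqref{tail}, $L_\theta$ is the sum of a compact operator and an operator of norm at most $C\theta$. Hence the essential spectral radius of $L_{1/2}$ is at most $1/2$.

Choose $\gamma\in(0,1)$ so that the circle of radius $2^{-\gamma}$ misses the spectrum of $L_{1/2}$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the outside and the inside of this circle. The range $\cU$ of $\Pi_+$ is finite dimensional. Put $|v|=\max(\|\Pi_+v\|,\|\Pi_-v\|)$. For $\theta=2^{-l}$ with $l$ large, the operator $\cT=\theta^{-\gamma}L_\theta$ satisfies
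\begin{equation}\label{hyp}
\|(\cT|_\cU)^{-1}\|\le\tfrac14,\qquad\|\cT|_{\ker\Pi_+}\|\le\tfrac14 .
\end{equation}

\begin{lem}\label{L-step}
There is $C_0$, independent of $\theta$, and for each $\theta\in(0,1)$ there is $\e_\theta>0$, with the following property. Let $\hat f$ be a blow-up at scale $\rho$ on $[-1,0]$, and let $g=\hat f-m_*$. If $N:=\|g(-1)\|+\rho|\log\rho|\le\e_\theta$, then
\[
\|\theta^{-1}g(\theta\,\cdot,-\theta^2)-L_\theta g(-1)\|\le C_0\theta N .
\]
\end{lem}

\begin{proof}
Fix $\theta$ and take a sequence with $N_i\to0$. Let $\bar g_i$ be the solution of the linearized equation with initial value $g_i(-1)$. By \eqref{comp} and Lemma \ref{L-en}(b), $g_i/N_i$ and $\bar g_i/N_i$ are bounded in $L^\infty_t\cH$ by a constant independent of $\theta$. By Lemma \ref{L-en}(c), both subconverge to solutions of the linearized equation in $L^\infty_t\cH$. These have the same initial value, so they coincide. Hence $(g_i-\bar g_i)(-\theta^2)/N_i\to0$ in $L^2[0,1]$. By \eqref{tail}, the part in $x\ge1$ contributes at most $C\theta N_i$. So the lemma holds with $C_0=C+1$.
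\end{proof}

We now fix $\theta=2^{-l}$ so small that \eqref{hyp} holds and $3C_0\theta^{1-\gamma}\|\Pi_\pm\|\le1/4$. Since $C_c^\infty(0,\infty)$ is dense in $\cH$, we can also fix a linear map $E:\cU\to C_c^\infty(0,\infty)$ with $\Pi_+E=\mathrm{id}$ and $\|\Pi_-E\|\le1$.

\begin{proof}[Proof of Theorem \ref{T-B}]
There are three parameters. We take $\e$ small, then $S$ large, then $r$ small.

\emph{Step 1. A family of initial data.} Let $r_k=r^k$ and $t_k=r_k^2$. For a sequence $\xi=(\xi_k)_{k\ge1}$ in $\cU$ with $\|\xi_k\|\le\e/2$, put
\[
f_0(x)=\sum_{k\ge1}r_k\,(F_S+E\xi_k)(x/r_k),\qquad p_0=\D f_0 .
\]
The terms have disjoint supports in $(0,1/8)$, and $\|f_0\|_H\le1$. Moreover
\begin{equation}\label{data}
p_0\in B,\qquad |xp_0'|+|x^2p_0''|\le C,\qquad |f_0|/x+|f_0'|\le C_S,
\end{equation}
where $C$ does not depend on the parameters and $C_S$ depends only on $S$. In particular $|R_0|\le C/x$, and $R_0\in H$ in the sense of \eqref{weak}.

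For $u=u_\omega+f_0$ we have $\log|z|^2=u'=\log x+O(1)$ and $\Psi''=x/(1+p_0)$ near $x=0$. So the eigenvalues $x/|z|^2$ and $\Psi''/|z|^2$ are bounded above and below by positive constants, and their derivatives in $\log|z|^2$ are bounded. Thus $f_0$ defines an $L^\infty$ K\"ahler metric $\omega_{\varphi_0}$ with the regularity stated in the theorem. Let $f$ be the truncated flow from $f_0$.

\emph{Step 2. The choice of $\xi$.} The $k$th singularity is to be modelled on
\[
\tilde f_k(x,t)=r_k\,m_*\big(x/r_k,(t-t_k)/r_k^2\big)-r_k\ell_*(x/r_k).
\]
For $j\ge0$ and $\rho=\theta^jr_k$, set
\[
g_j^k(y,t)=\rho^{-1}(f-\tilde f_k)(\rho y,t_k+\rho^2t),\qquad v_j^k=\theta^{-\gamma j}g_j^k(\cdot,-1).
\]
By self-similarity $g_j^k=\hat f-m_*$, where $\hat f$ is the blow-up at scale $\rho$ with $t_0=t_k$ and $\ell=b_*x\log\theta^j-r_k\ell_*(x/r_k)$. Put $e_j^k=v_{j+1}^k-\cT v_j^k$. For $r$ small we have $\theta^{-\gamma j}\rho|\log\rho|\le\rho^{1-\gamma}|\log\rho|\le\e$. So if $3\e\le\e_\theta$, Lemma \ref{L-step} and the choice of $\theta$ give
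\begin{equation}\label{impl}
|v_j^k|\le\e\quad\Longrightarrow\quad|e_j^k|\le\e/4 .
\end{equation}

Write $v_0^k=E\xi_k+d_k$. Here $d_k$ is $F_S-(F-\ell_*)$ plus the other terms of $f_0$, rescaled by $r_k$. The first part tends to zero in $\cH$ as $S\to\infty$. The second is bounded by $C_Sy$, and vanishes on intervals which exhaust $(0,\infty)$ as $r\to0$, uniformly in $k$ and $\xi$. So we may assume $|d_k|\le\e/4$.

Let $\hat e_j^k$ be the radial retraction of $e_j^k$ to the ball $|e|\le\e/4$. Define
\[
\Phi(\xi)_k=-\Pi_+d_k-\sum_{j\ge0}\cT^{-j-1}\Pi_+\hat e_j^k .
\]
By \eqref{hyp}, $\|\Phi(\xi)_k\|\le\e/4+\e/12$. So $\Phi$ maps our set of sequences to itself. This set is convex, and compact in the product topology. The function $f_0\in H$ depends continuously on $\xi$, and $f(t)\in H$ depends continuously on $f_0$. So $\Phi$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem. We fix this $\xi$.

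We claim that
\begin{equation}\label{trap}
|v_j^k|\le\e\qquad\text{for all }k\ge1,\ j\ge0 .
\end{equation}
Suppose this holds at all indices $i<j$. Then $e_i^k=\hat e_i^k$ for $i<j$ by \eqref{impl}. The fixed point equation therefore gives
\[
\Pi_+v_j^k=-\sum_{i\ge j}\cT^{j-i-1}\Pi_+\hat e_i^k ,
\]
which has norm at most $\e/12$. Also $\|\Pi_-v_0^k\|\le3\e/4$, and $\|\Pi_-v_j^k\|\le\e/4+\e/4$ for $j\ge1$. This proves \eqref{trap} by induction.

\emph{Step 3. The truncation is not active.} We show that $p(x,t)\in J$ for $0<x<1$ and all small $t>0$. There are three regions. The constants $Y$ and $K$ which define them are independent of $\e,S,r$, and are chosen before these parameters.

(i) \emph{The region $x\ge Y\sqrt t$.} Let $\rho\le1/8$ and $\hat f=\rho^{-1}f(\rho y,\rho^2t)$. Apply Lemma \ref{L-en}(b) to the difference quotients of $\hat f$ in time. Since $|R_0|\le C/x$ and $\|f_t\|_H\le C$, we get $\|\hat f_t\|\le C$ for $0\le t\le1$. By \eqref{holder},
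\[
|p(\rho,t)-p_0(\rho)|\le C(t/\rho^2)^{2/7}\qquad(t\le\rho^2).
\]
This is at most $\delta_0$ when $\rho\ge Y\sqrt t$, for a suitable $Y\ge1$.

For $x\ge1/8$, test \eqref{weak} with smoothings of $(\cdot-x)_+$ to get
\[
x^{n-1}\Theta\hat A(p)=-\int_x^1(y-x)(f_t+R_\omega)\,d\mu(y).
\]
This gives $|p|\le C(1-x)^{1/2}$, and it gives \eqref{holder} on compact subintervals of $[1/8,1)$. As $p_0=0$ there, $|p|\le\delta_0$ on $[1/8,1)$ for small $t$. So $p\in J$ in region (i).

(ii) \emph{The region $x\le Y\rho$, where $\rho=\sqrt t$ and $\rho/r_k\notin[1/K,K]$ for all $k$.} Apply Proposition \ref{P-st} to each $m_b$ on $[0,2]$, with $\cK=[0,Y]\times\{1\}$ and $\delta=\delta_0$. The set $\{by\log y:b\in B\}$ is compact in $\cH$. By a finite covering there is $\e_1>0$ such that $p(x,\rho^2)\in J$ for $x\le Y\rho$, provided $\rho\le\e_1$ and some blow-up at scale $\rho$ with $t_0=0$ satisfies
\begin{equation}\label{cone}
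\|\hat f(0)-by\log y\|\le\e_1\quad\text{for some }b\in B .
\end{equation}

Take $b=p_0(\rho)$, and choose $\ell$ so that $h=\hat f(0)-by\log y$ vanishes to first order at $y=1$. By \eqref{data} this $\ell$ is admissible for small $\rho$. We have $yh''=p_0(\rho y)-p_0(\rho)$, which is bounded by the length of $B$. So $|h|\le C(1+y\log(2+y))$. Hence there are fixed $K_1$ and $\e_2$ such that \eqref{cone} holds whenever $|xp_0'|\le\e_2$ on $[\rho/K_1,K_1\rho]$. The functions $E\xi_k$ are supported in a fixed compact subset of $(0,\infty)$. So by \eqref{slow} we can fix $K\ge2$ for which this condition holds throughout region (ii), for all large $S$.

(iii) \emph{The region $x\le Y\sqrt t$, where $\sqrt t/r_k\in[1/K,K]$ for some $k$.} Apply Proposition \ref{P-st} to $m_*$ on $[-1,K^2+1]$, with $\delta=\delta_0$ and
\[
\cK=\big\{0\le y\le YK,\ \ K^{-2}-1\le t\le K^2,\ \ \max(y,|t|^{1/2})\ge\theta/2\big\}.
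\]
By \eqref{trap}, $\|g_j^k(-1)\|\le2\e\theta^{\gamma j}$. So for $\e$ and $r$ small the proposition applies to all the blow-ups of Step 2. It gives $p\in J$ on the images of $\cK\cap\{y>0\}$ under
\[
(y,t)\mapsto(\rho y,t_k+\rho^2t),\qquad \rho=\theta^jr_k,\quad j\ge0 .
\]
Since $\cK$ contains the shell $\theta/2\le\max(y,|t|^{1/2})\le1/2$, these images cover all points of region (iii) with $x>0$.

Thus, on some interval $(0,T)$, the function $f$ satisfies \eqref{weak} with $A$ itself in place of $\hat A$.

\emph{Step 4. Conclusion.} Suppose that the Calabi flow starts with $\varphi_0$. By uniqueness the solution is $U(n)$ invariant. It therefore gives a smooth solution $\bar f$ of \eqref{rad} on $[0,1]\times(0,T')$, where we may take $T'\le T$, with $\bar p=\D\bar f>-1$ and $\bar f(t)\to f_0$ uniformly. Since $A$ is increasing on $(-1,\infty)$,
\[
\frac d{dt}\|f-\bar f\|_H^2=-2\int\big(A(p)-A(\bar p)\big)(p-\bar p)\,d\mu\le0 .
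\]
Hence $f=\bar f$ on $(0,T')$. Choose $k$ with $t_k<T'$. By smoothness, $|p|\le Cx$ for $t$ near $t_k$.

On the other hand, $\|g_j^k(-1)\|\to0$ as $j\to\infty$ by \eqref{trap}. So for each $y>0$, Proposition \ref{P-st} gives
\[
p(\rho y,t_k-\rho^2/4)\longrightarrow p_*(2y)\qquad(\rho=\theta^jr_k,\ j\to\infty).
\]
The left side tends to zero, so $p_*\equiv0$. This contradicts $G'(0)<0$.
\end{proof}

\end{document}
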